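\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\A}{\mathrm{A}}
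\newcommand{\prim}{\mathrm{prim}}

\begin{document}
\title[Integral Prym constructions]{Integral Prym constructions for conic bundles and cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Shen's Prym description of the cohomology, Chow group and
Brauer group of a conic bundle over $\PP^3$ to all conic bundles whose
surface of lines is smooth and connected, and we compute the kernel of
the map on Brauer groups. For the projection of any smooth cubic
fourfold from a line, this kernel vanishes when the line is very
general, while every $2$-torsion class lies in it for a dense set of lines.
\end{abstract}

\maketitle

\section{Introduction}

A threefold fibred in conics over the plane is governed by a curve with
involution, the curve of lines in the singular fibres. The Prym variety
of this curve recovers both the intermediate Jacobian and the
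algebraically trivial $1$-cycles of the threefold \cite{beauville}.
Shen \cite{shen} carried this picture one dimension higher. For a conic
bundle $f:X\to\PP^3$ with discriminant $\Delta$, the lines in the
fibres form a surface $S$ with an involution $\sigma$. The family of
these lines gives an Abel--Jacobi map $\Phi$ from $X$ to $S$ and a
cylinder map $\Psi$ in the other direction.

\begin{defn}[see \cite{shen}]
The \emph{Prym part} of an abelian group $\Lambda$ with an involution
$\sigma$ is $\Pr(\Lambda,\sigma)=(\sigma-1)\Lambda$.
\end{defn}

Let $S$ be smooth and connected. Assuming that $\HH_1(S,\Z)=0$ and that
$\deg\Delta$ is odd, Shen described the primitive cohomology of $X$,
the group $\A_1(X)$ of homologically trivial $1$-cycles and the second
Brauer group $\Br_2(X)$ by Prym parts \cite[Theorem 6.8]{shen}. The
description leaves undetermined a $2$-torsion summand of $\A_1(X)$, and
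it involves the kernel $K$ of $\Phi:\Br_2(X)\to\Br(S)$. Shen asked
whether $K$ can be nonzero.

Our first result, Theorem \ref{thm prym}, removes both assumptions and
settles both error terms. With $M^\perp$ the primitive lattice of $S$,
we obtain isomorphisms
$$
\Phi:\HH^4(X)_\prim\xrightarrow{\ \sim\ }\Pr(M^\perp,\sigma)(-1),\qquad
\Psi:\Pr(\A_0(S),\sigma)\xrightarrow{\ \sim\ }\A_1(X)
$$
and an exact sequence
$$
0\to\frac{\Pic(\Delta)}{\Z h+\Nm\Pic(S)}\to\Br_2(X)
\xrightarrow{\Phi}\Pr(\Br(S),\sigma)\to0,
$$
where $h$ is the hyperplane class. These are deduced from two integral
exact sequences that hold for conic bundles over $\PP^n$, for every
$n\ge2$ and with no smoothness assumption (Theorems \ref{thm coh} and
\ref{thm chow}).

Our second result, Theorem \ref{thm cubic}, concerns a smooth cubic
fourfold $X$. Projection from a line $l\subset X$ gives a conic bundle,
hence a quintic $\Delta_l$ and a subgroup $K_l\subset\Br_2(X)[2]$. We
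prove for \emph{every} smooth $X$ that $\Pic(\Delta_l)=\Z h$ and
$K_l=0$ when $l$ is very general. We also prove that each element of
$\Br_2(X)[2]$ belongs to $K_l$ for a set of lines which is dense in the
classical topology. So Shen's question has a positive answer on every
smooth cubic fourfold. It follows that the independence of $K_l$ from
the general line, stated in \cite[Theorem 4.7(v)]{shen}, is true for
very general lines but fails on every nonempty Zariski open set.

The Prym description of the cohomology of a cubic is due to Izadi
\cite{izadi}. Huybrechts \cite{huybrechts} reproved and refined the
results of Izadi and Shen on the cohomology and Chow groups of cubic
fourfolds. For conic bundles over a threefold, Bernardara et al.\
\cite[\S2.2]{bfk} compare the anti-invariant cohomology of $S$ with the
primitive cohomology of $X$ by means of $\Psi$, up to a factor $-2$ in
the forms. In the setting of Theorem \ref{thm prym}, $\Psi$ is twice an
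isomorphism on the Prym lattice, so the integral statement needs a
different argument. The vanishing of Shen's $2$-torsion summand also
follows from the recent theorem that rationally connected varieties
have trivial Griffiths group of $1$-cycles \cite[Corollary 1.8]{tx};
we do not use this. Our treatment of Chow groups follows the
fibre-by-fibre method familiar from quadric fibrations over curves, see
\cite{cts}, in the language of \cite{rost}. For a general cubic, the
degenerations of $\Delta_l$ in codimension one were described by
Gounelas--Kouvidakis \cite[Proposition 3.12]{gk} and
Giovenzana--Giovenzana \cite{gg}; Lemma \ref{key lemma} extends this to
all smooth cubics. The density statement rests on Green's infinitesimal
criterion \cite[\S5.3.4]{voisin}, applied to integral classes as in
\cite{voisin2}.

Section 2 establishes the two exact sequences, and Section 3 derives
the Prym description from them. Section 4 treats cubic fourfolds,
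granting one lemma which is proved in Section 5.

\medskip
\textbf{Notation and conventions.}

(1) The ground field is $\C$, and $\PP(\E)$ is the bundle of lines in
$\E$. Pull-backs of the hyperplane class of the base of a conic bundle
are all written $h$.

(2) For smooth projective $Y$, the symbol $\HH^k(Y)$ without
coefficients stands for $\HH^k(Y,\Z)$ modulo torsion, and $\Hdg$
denotes integral Hodge classes. We write $\A_0(Y)$ for the $0$-cycles
of total degree zero in $\CH_0(Y)$, for any projective $Y$.

(3) Following \cite{shen}, $\Br_2(Y)$ is the torsion subgroup of the
Deligne cohomology group $\HH^5_{\mathcal D}(Y,\Z(2))$. The triangle
$\Z(k)_{\mathcal D}\to\Q(k)_{\mathcal D}\to\Q/\Z(k)$ gives
$$
\Br_2(Y)=\HH^4(Y,\Q/\Z)/\Hdg^4(Y)_\Q,\qquad
\Br(Y)=\HH^2(Y,\Q/\Z)/\NS(Y)_\Q,
$$
where we divide by the images of the indicated vector spaces.

\section{Conic bundles}

Let $B=\PP^n$ with $n\ge2$, let $\E$ be a vector bundle of rank $3$ on
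$B$ and $\mathscr L$ a line bundle. A \emph{conic bundle} $f:X\to B$ is
the zero scheme $X\subset\PP(\E)$ of a nowhere vanishing section of
$\Sym^2\E^*\otimes\mathscr L$, such that some but not all fibres are
singular. Let $\Delta\subset B$ be the discriminant hypersurface,
$U=B\setminus\Delta$, and $\xi=c_1(\calO_{\PP(\E)}(1))$. Let
$S\subset\Gr(2,\E)$ be the scheme of lines in the fibres of $f$. Passing
to the residual line is an involution $\sigma$ of $S$, whose orbits are
the fibres of the finite map $\pi:S\to\Delta$. The universal line comes
with maps $p:\mathscr C\to S$ and $q:\mathscr C\to X$. We put
$\Phi=p_*q^*$ on cohomology and $\Psi=q_*p^*$ on homology and Chow
groups. Nothing is assumed to be smooth in this section.

\subsection{Cohomology}
For an abelian group $\Lambda$, the rule $\phi\mapsto\phi+\sigma^*\phi$
defines a map of sheaves $\pi_*\Lambda\to\Lambda_\Delta$. It induces
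$\Nm:\HH^k(S,\Lambda)\to\HH^k(\Delta,\Lambda)$, with
$\pi^*\Nm=1+\sigma$ and $\Nm\pi^*=2$. Let
$\partial:\HH^k(\Delta,\Lambda)\to\HH^{k+1}_c(U,\Lambda)$ be the
coboundary of the pair $(B,\Delta)$.

\begin{thm}\label{thm coh}
Let $0\le k\le n-1$. Suppose that $\Lambda$ is $\Z$ or $\Q$, or that $k$
is even. Then the sequence
$$
0\to\frac{\HH^{k+2}(X,\Lambda)}{f^*\HH^{k+2}(B,\Lambda)}
\xrightarrow{\Phi}\HH^k(S,\Lambda)
\xrightarrow{\partial\circ\Nm}\HH^{k+1}_c(U,\Lambda)
$$
is exact. The last group is zero for $k<n-1$, and it is torsion free
for $k=n-1$ and $\Lambda=\Z$.
\end{thm}

\begin{proof}
We have $f_*\Lambda=\Lambda$ and $R^1f_*\Lambda=0$. The Leray spectral
sequence gives an exact sequence
$$
\HH^{k+2}(B,\Lambda)\to\HH^{k+2}(X,\Lambda)\to\HH^k(B,R^2f_*\Lambda)
\to\HH^{k+3}(B,\Lambda)\xrightarrow{f^*}\HH^{k+3}(X,\Lambda).
$$
The last arrow is injective: for even $k$ its source vanishes, and for
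$\Lambda=\Z,\Q$ we use $f_*(\xi\cdot f^*\alpha)=2\alpha$. So the first
group in the statement is $\HH^k(B,R^2f_*\Lambda)$.

Since $f$ is flat, evaluation on the cycles of the fibres is a map of
sheaves $R^2f_*\Lambda\to\Lambda$. It is an isomorphism over $U$. Over
$\Delta$, the map $q^*$ sends $R^2f_*\Lambda$ to
$R^2(\pi p)_*\Lambda=\pi_*\Lambda$. This is bijective on stalks, both
being the $\Lambda$-valued functions on the set of lines in the fibre.
The cycle of a singular fibre is the sum of a line and its residual
line. Hence, with $j:U\to B$ the inclusion, we have a map of short
exact sequences
$$
\begin{CD}
0@>>>j_!\Lambda@>>>R^2f_*\Lambda@>>>\pi_*\Lambda@>>>0\\
@.@|@VVV@VV{\Nm}V\\
0@>>>j_!\Lambda@>>>\Lambda_B@>>>\Lambda_\Delta@>>>0.
\end{CD}
$$
In the cohomology sequence of the top row, the map to
$\HH^k(S,\Lambda)$ is $\Phi$ and the coboundary is $\partial\circ\Nm$.
Finally $U$ is smooth and affine, so it has the homotopy type of a CW
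complex of dimension at most $n$. Thus
$\HH^i_c(U,\Lambda)=\HH_{2n-i}(U,\Lambda)$ vanishes for $i<n$, and
$\HH_n(U,\Z)$ is torsion free.
\end{proof}

\subsection{Chow group}
We write $K_i$ for Milnor $K$-theory.

\begin{lem}\label{lem conic}
Let $C$ be a possibly singular conic over a function field $k$ over
$\C$. Consider the complex of residues and norms
$$
\bigoplus_{\eta\in C\ \mathrm{generic}}K_i(k(\eta))\to
\bigoplus_{x\in C\ \mathrm{closed}}K_{i-1}(k(x))\to K_{i-1}(k).
$$

(a) It is exact in the middle for $i=1,2$.

(b) The second map is onto if $k$ has transcendence degree $i\ge1$.
\end{lem}

\begin{proof}
If $C$ is singular, it has a rational point whose complement in
$C_{\mathrm{red}}$ is a disjoint union of affine lines over finite
extensions of $k$. This gives (b). By Milnor's exact sequence for the
affine line, any element of the middle group can be moved to that
point, which gives (a).

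Let $C$ be smooth. Then (a) is clear for $i=1$, and for $i=2$ it is a
theorem of Suslin \cite[Theorem 46.1]{ekm}. The cokernel in (b) is
killed by $2$, since $C$ has a point of degree at most $2$. By
\cite[Theorem 2.1]{ovv}, multiplication by the symbol of $C$ embeds this
cokernel in $K_{i+1}(k)/2$. By the norm residue theorem this group is
zero, as $k$ has cohomological dimension $i$.
\end{proof}

\begin{thm}\label{thm chow}
The following sequence is exact:
$$
\A_0(S)\xrightarrow{1+\sigma}\CH_0(S)\xrightarrow{\Psi}\CH_1(X)
\xrightarrow{f_*}\CH_1(B)\to0.
$$
\end{thm}

\begin{proof}
For a scheme $W$ and $i\ge1$, let $C_i(W)=\bigoplus K_{i-1}(\C(w))$, the
sum being over the points $w$ of dimension $i$. Residues make these
groups into a complex with differential $d$, covariant for proper maps
\cite{rost}. Its first homology is $\CH_1(W)$. For $W=B$ its second
homology is $\C^*$, represented by the constant functions on a fixed
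plane. Lemma \ref{lem conic}(b) says that $f_*:C_i(X)\to C_i(B)$ is
onto. In particular our sequence is exact at $\CH_1(B)$. It is a
complex because $\Psi(1+\sigma)=f^*\pi_*$ and $\A_0(B)=0$.

Let $z$ be a $1$-cycle on $X$ with $f_*z=du$. Lifting $u$ to $C_2(X)$,
we may assume that $f_*z=0$ as a cycle. Apply Lemma \ref{lem conic}(a),
with $i=1$, over the one-dimensional points of $B$. It makes $z$
rationally equivalent to a sum of components of fibres. A smooth fibre
is rationally equivalent to a singular one, so the class of $z$ is in
the image of $\Psi$.

Now let $w$ be a $0$-cycle on $S$ with $\Psi(w)=du$, $u\in C_2(X)$. Then
$df_*u=0$, so $f_*u$ is the sum of a boundary and of a constant $c$ on
a plane. The boundary lifts to a boundary. The constant lifts to the
constant $c^{1/e}$ on a surface of degree $e$ over the plane. So we may
assume that $f_*u=0$. Apply Lemma \ref{lem conic}(a), with $i=2$, over
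the two-dimensional points of $B$. After changing $u$ by a boundary, it
is a sum of functions on components of conics $X_b$, where $b$ runs
over finitely many one-dimensional points of $B$.

The cycle $du$ is contained in fibres, so these functions have total
divisor zero on each $X_b$. If $X_b$ is smooth, the function lies in
$\C(b)^*$. If $X_b$ is singular, each component is normalized by a line
over $\C(s)$, for a point $s\in S$ over $b$. The divisor of the function
on this line is supported in at most one point, so the function lies in
$\C(s)^*$. We obtain an equality of cycles
$$
\Psi(w)=f^*z'+\Psi(w'),
$$
with $z'$ a $0$-cycle of degree zero on $B$ and $w'$ rationally trivial
on $S$. It forces $z'$ to be supported on $\Delta$. Write $z'=\pi_*w''$.
Since $\Psi$ is injective on the level of cycles,
$w-w'=(1+\sigma)w''$, and $w''$ has degree zero.
\end{proof}

\section{Prym constructions}

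In this section $n=3$, and the scheme $S$ is a smooth connected surface.
This has the following consequences, which one reads off from local
normal forms. Near a conic of rank $2$, the equation is $uv+tw^2$ for a
function $t$ on $B$, and $S$ consists of two copies of $\{t=0\}$. Over
such a point, $S$ is smooth if and only if $X$ is, and then $\Delta$ is
smooth. Near a double line, the equation is
$w^2-(t_0u^2+2t_1uv+t_2v^2)$, and $S$ is given by
$(t_0,t_1,t_2)=(a^2,ab,b^2)$. It is smooth if and only if the $t_i$ are
local coordinates on $B$. So $X$ is smooth, $\sigma$ has finitely many
fixed points, and $\Delta=S/\sigma$ is nodal.

By Poincar\'e duality $\Psi$ acts on cohomology, as the adjoint of $\Phi$.

\begin{lem}[{\cite[Lemma 6.7]{shen}}]\label{lem phipsi}
As a correspondence, $\Phi\circ\Psi=\sigma-1$.
\end{lem}

\begin{proof}
The composite is a $2$-cycle supported on $S\times_BS$, which is the
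union of the graph of $\sigma$ and the diagonal. The two coefficients
can be computed over a general line in $B$. There they are the numbers
$L\cdot L'=1$ and $L^2=-1$ for a singular fibre $L+L'$ of a smooth conic
bundle surface.
\end{proof}

As in \cite{shen}, let $N\subset\HH^4(X)$ be the saturation of the image
of $\Sym^2\HH^2(X)$, and put $\HH^4(X)_\prim=N^\perp$. Let
$M\subset\HH^2(S)$ be the saturation of the image of $\HH^2(\Gr(2,\E))$.
The lattice $\Pr(M^\perp,\sigma)$ is given the form
$\langle x,y\rangle=\frac12\,x\cdot y$.

\begin{thm}\label{thm prym}
Let $X\to\PP^3$ be a conic bundle whose scheme of lines $S$ is a smooth
connected surface.

(i) The lattice $M$ is stable under $\sigma$, and
$$
\Phi:\HH^4(X)_\prim\to\Pr(M^\perp,\sigma)(-1)
$$
is an isomorphism of Hodge structures with
$\langle\Phi\alpha,\Phi\beta\rangle=-\alpha\cdot\beta$.

(ii) The map $\Psi:\Pr(\A_0(S),\sigma)\to\A_1(X)$ is an isomorphism. The
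map $\Phi:\A_1(X)\to\Pr(\A_0(S),\sigma)$ is onto, with kernel isomorphic
to $\Alb(S)[2]$.

(iii) There is an exact sequence
$$
0\to K\to\Br_2(X)\xrightarrow{\Phi}\Pr(\Br(S),\sigma)\to0,\qquad
K\cong\frac{\Pic(\Delta)}{\Z h+\Nm\Pic(S)} .
$$
In particular $2K=0$.
\end{thm}

\begin{proof}
Put $Q=\HH^3_c(U,\Z)=\HH^2(\Delta,\Z)/\Z h$. This group is torsion free,
and $\HH^2(\Delta,\Q)=\HH^2(S,\Q)^\sigma$. By Theorem \ref{thm coh}, the
map $\Phi:\HH^4(X)\to\HH^2(S)$ has as kernel the saturation of $\Z h^2$,
and as image the saturated sublattice
$$
L=\{x\in\HH^2(S):x+\sigma x\in\Q h\}.
$$
Dualizing, we get
\begin{equation}\label{eq image psi}
\Psi(\HH^2(S))=(h^2)^\perp\subset\HH^4(X).
\end{equation}

(i) The case $k=0$ of Theorem \ref{thm coh} shows that $h$ and $\xi$
generate $\HH^2(X)$. So $N_\Q$ is spanned by $h^2$, $h\xi$ and $\xi^2$.
Their images under $\Phi$ are $0$, $h$ and $-c_1(\mathcal V)$, where
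$\mathcal V$ is the tautological bundle on $\Gr(2,\E)$. These span
$M_\Q$. Hence $M\subset L$ and $\Phi^{-1}(M)=N$. The inclusion
$M\subset L$ shows that $M$ is stable under $\sigma$.

The induced map $\HH^4(X)/N\to\HH^2(S)/M$ is injective, with torsion
free cokernel $\HH^2(S)/L$. Its dual $\Psi:M^\perp\to N^\perp$ is
therefore onto. By Lemma \ref{lem phipsi},
$$
\Phi(N^\perp)=\Phi\Psi(M^\perp)=(\sigma-1)M^\perp .
$$
Moreover $\Phi$ is injective on $N^\perp$, because $h^2\cdot h\xi=2$.
For $\alpha=\Psi x$ and $\beta=\Psi y$ with $x,y\in M^\perp$, we have
$$
\alpha\cdot\beta=x\cdot(\sigma-1)y
=-\tfrac12(\sigma-1)x\cdot(\sigma-1)y=-\langle\Phi\alpha,\Phi\beta\rangle .
$$

(ii) By Theorem \ref{thm chow}, a class in $\A_1(X)$ has the form
$\Psi(w)$, and $\deg w=\xi\cdot\Psi(w)=0$. Thus $\Psi$ induces
$\A_0(S)/(1+\sigma)\A_0(S)\cong\A_1(X)$. We claim that
$$
\A_0(S)=(1+\sigma)\A_0(S)\oplus(\sigma-1)\A_0(S).
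$$
The two subgroups generate, since $\A_0(S)$ is divisible, and their
intersection is killed by $2$. Since $\HH^1(\Delta,\Q)=0$, the
involution acts as $-1$ on $\Alb(S)$. So the first subgroup lies in the
Albanese kernel, which is torsion free by Roitman's theorem
\cite{roitman}. This proves the claim and the first assertion. The
composite $\Phi\Psi$ is $-2$ on the divisible group
$\Pr(\A_0(S),\sigma)$. This group contains all of
$\A_0(S)[2]\cong\Alb(S)[2]$, and the second assertion follows.

(iii) Poincar\'e duality identifies
$\Psi:\HH^2(S,\Q/\Z)\to\HH^4(X,\Q/\Z)$ with the Pontryagin dual of
$\Phi:\HH^4(X,\Z)\to\HH^2(S,\Z)$. By Theorem \ref{thm coh}, its image is
the annihilator of $h^2$. Together with the rational multiples of
$h\xi$, this generates $\HH^4(X,\Q/\Z)$. Hence
$\Psi:\Br(S)\to\Br_2(X)$ is onto, and
$\Phi(\Br_2(X))=(\sigma-1)\Br(S)$.

We have $\HH^1(\Delta,\calO_\Delta)=0$, and $\HH^2(\Delta,\calO_\Delta)$
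injects into $\HH^2(S,\calO_S)$. The exponential sequence then
identifies $\Pic(\Delta)$ with the Hodge classes in $\HH^2(\Delta,\Z)$.
So $\Hdg(Q)=\Pic(\Delta)/\Z h$. Consider the diagram
$$
\begin{CD}
0@>>>\dfrac{\Hdg^4(X)_\Q}{\Q h^2}@>{\Phi}>>\NS(S)_\Q@>{\Nm}>>\Hdg(Q)_\Q@>>>0\\
@.@VVV@VVV@VVV\\
0@>>>\dfrac{\HH^4(X,\Q/\Z)}{f^*\HH^4(B,\Q/\Z)}@>{\Phi}>>\HH^2(S,\Q/\Z)@>>>\HH^3_c(U,\Q/\Z).
\end{CD}
$$
The bottom row is exact by Theorem \ref{thm coh}. The top row is exact
by the same theorem, the rational surjectivity of $\Nm$, and the
semisimplicity of polarizable Hodge structures. The kernels of the last
two vertical maps are $\NS(S)/\mathrm{tors}$ and $\Hdg(Q)$. The snake
lemma gives the exact sequence
$$
\Pic(S)\xrightarrow{\Nm}\Pic(\Delta)/\Z h\to\Br_2(X)\xrightarrow{\Phi}\Br(S).
$$
Finally $2K=0$, because $\Nm\pi^*=2$.
\end{proof}

\begin{rmk}
The vanishing of $\HH_1(S,\Z)$ is not automatic. Let
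$W\subset\Gr(2,4)$ be a general quadratic line complex, and let $X$ be
the variety of pairs consisting of a line of $W$ and a point on it.
Then $X\to\PP^3$ is a conic bundle, $\Delta$ is a Kummer quartic, and
$S$ is an abelian surface \cite[Chapter 6]{gh}. Here $\A_1(X)$ is
divisible and $\Phi$ has a kernel of order $16$ on it. So the splitting
in \cite[Theorem 6.8(ii)]{shen} does not extend, and the isomorphism
in (ii) has to be stated with $\Psi$. We do not know whether
$\HH_1(S,\Z)$ can be nonzero when $\deg\Delta$ is odd.
\end{rmk}

\section{Cubic fourfolds}

Let $X=\{G=0\}\subset\PP(V)=\PP^5$ be a smooth cubic fourfold, with
hyperplane class $H$. Let $F$ be its variety of lines, $g$ the Pl\"ucker
class, and $\calQ$ the tautological quotient bundle of rank $4$ on $F$.
We use the following facts from \cite{bd,cg}; see also \cite{book}. The
fourfold $F$ is smooth and simply connected. It has a symplectic form
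$\omega$, obtained from a class in $\HH^{3,1}(X)$ through the universal
line. For very general $X$ one has $\Pic(F)=\Z g$. A line is of the
\emph{first} or \emph{second type} according as the partial derivatives
of $G$, restricted to it, span a space of dimension $3$ or $2$. The
lines of the second type form a closed set of dimension at most $2$.
Finally, $X$ contains only finitely many planes.

Let $F'\subset F$ be the open set of lines lying in no plane of $X$. For
$l\in F'$, the blow-up $X_l$ of $X$ along $l$ is a conic bundle over the
space $\PP(\calQ_l)=\PP^3$ of planes through $l$. Its discriminant
$\Delta_l$ is a quintic. Its scheme of lines $S_l$ is connected, by the
case $k=0$ of Theorem \ref{thm coh}. For general $l$ it is the surface
of lines meeting $l$ \cite[Remark 6.9(c)]{shen}. The $S_l$ form a flat
projective family $\calS\to F'$ with an involution $\sigma$. The next
lemma is proved in Section 5.

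\begin{lem}\label{key lemma}
There is a closed subset $Z\subset F$ of codimension at least $2$,
containing $F\setminus F'$, with the following properties. Over
$F\setminus Z$ the total space $\calS$ is smooth, and each fibre is
either smooth or has a single singular point, which is an ordinary
double point. The general fibre is smooth.
\end{lem}

Let $F^\circ\subset F'$ be the open set where $S_l$ is smooth. The
blow-up formula gives $\Br_2(X_l)=\Br_2(X)$. So for $l\in F^\circ$ we
have a surjection $\Phi_l:\Br_2(X)\to\Pr(\Br(S_l),\sigma)$, whose kernel
$K_l$ is contained in $\Br_2(X)[2]$.

\begin{thm}\label{thm cubic}
Let $X$ be any smooth cubic fourfold.

(i) If $l\subset X$ is very general, then $\Pic(\Delta_l)=\Z h$, the
Picard number of $S_l$ is $\rk\Hdg^4(X)+1$, and
$$
\Phi_l:\Br_2(X)\to\Pr(\Br(S_l),\sigma)
$$
is an isomorphism.

(ii) For every $\beta\in\Br_2(X)[2]$, the set
$\{l\in F^\circ:\beta\in K_l\}$ is dense in $F$ for the classical topology.
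\end{thm}

Note that $\Br_2(X)[2]\cong(\Z/2\Z)^t$, where $t\ge2$ is the rank of the
transcendental lattice of $X$. So (ii) always produces lines with
$K_l\ne0$.

\subsection{Very general lines}
We adapt Lefschetz's vanishing cycle proof of the Noether--Lefschetz
theorem. The following lemma controls the monodromy invariants.

\begin{lem}\label{lem invariants}
There is a smooth projective curve $C\subset F\setminus Z$ meeting
$F^\circ$ such that $\calS_C=\calS\times_{F'}C$ is smooth and
$\dim\HH^2(\calS_C,\Q)^\sigma=2$.
\end{lem}

\begin{proof}
Suppose first that $\Pic(F)=\Z g$. We check that $\calQ$, which has
$c_1(\calQ)=g$, is slope semistable. A destabilizing torsion free
quotient $\mathcal R$ of rank $r\le3$ would have $c_1(\mathcal R)=ag$
with $a<r/4$, so $a\le0$. As $\mathcal R$ is globally generated, $r$
general sections give a map $\calO_F^r\to\mathcal R^{**}$ which is an
isomorphism in codimension one, hence everywhere. We get a nonzero map
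$\calQ\to\calO_F$. This is a linear form on $V$ vanishing on all lines
of $X$, which is absurd.

By Flenner's theorem \cite[Theorem 7.1.1]{hl} there is an integer $k$
such that $\calQ|_C$ is semistable, for $C$ the intersection of $F$ with
three general hypersurfaces of degree $k$ in Pl\"ucker space. By Lemma
\ref{key lemma} and Bertini's theorem, $C$ avoids $Z$ and $\calS_C$ is
smooth. Let $h=c_1(\calO_{\PP(\calQ)}(1))$. The rank $3$ bundle $\E$ on
$\PP(\calQ)$ given by the planes through $l$ has $c_1(\E)=-g-h$. The
residual conic is a section of $\Sym^2\E^*\otimes\calO(h)$. Hence the
union $Y_C\subset\PP(\calQ|_C)$ of the quintics $\Delta_l$ is a divisor
of class
$$
2(g+h)+3h=\tfrac54(4h+g)+\tfrac34g .
$$
The relative anticanonical class $4h+g$ is nef by semistability
\cite[Theorem 3.1]{miyaoka}. So $Y_C$ is ample, and the Lefschetz
hyperplane theorem gives
$$
\HH^2(\calS_C,\Q)^\sigma=\HH^2(Y_C,\Q)=\HH^2(\PP(\calQ|_C),\Q)=\Q^2 .
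$$

Now fix this $k$. Consider the irreducible variety of all choices of a
smooth cubic and three hypersurfaces of degree $k$. Take the open subset
where $C$ is a smooth curve in $F'$ and $\calS_C$ is smooth. Over it the
$\calS_C$ form a smooth projective family with involution, so
$\dim\HH^2(\calS_C,\Q)^\sigma$ is constant. By Lemma \ref{key lemma} and
Bertini's theorem, for every smooth cubic this open subset contains the
general choice of hypersurfaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm cubic}(i)]
In the local system on $F^\circ$ with stalks $\HH^2(S_l,\Q)^\sigma$, let
$\mathcal N$ be the local subsystem of classes that stay of type $(1,1)$
under all parallel transport. At a very general point its stalk is
$\Pic(\Delta_l)_\Q$.

Let $D$ be a divisorial component of $F\setminus F^\circ$. Take a small
disc, with coordinate $s$, transverse to $D$ at a general point. By
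Lemma \ref{key lemma}, the family over it has a single critical point,
near which it is given by $s=z_1^2+z_2^2+z_3^2$. Let $\delta$ be the
vanishing cycle. The map $\pi$ is \'etale in codimension one, so the
relative dualizing sheaf over the disc is $\pi^*\calO(1)$. A linear form
that does not vanish at the critical point therefore gives holomorphic
$2$-forms $\eta_s$ on the fibres, which near that point are
$$
\eta_s=u\cdot\mathrm{Res}\,\frac{dz_1\,dz_2\,dz_3}{z_1^2+z_2^2+z_3^2-s},
\qquad u(0)\ne0 .
$$
The substitution $z=s^{1/2}w$ gives
$\int_\delta\eta_s=s^{1/2}(c\,u(0)+o(1))$ with $c\neq0$. So $\delta$ is
not of type $(1,1)$ for small $s\ne0$.

The local monodromy is $x\mapsto x+(x\cdot\delta)\delta$. It preserves
$\mathcal N$, and $\delta\notin\mathcal N$, so it is trivial on
$\mathcal N$. Since $F$ is simply connected, $\mathcal N$ is constant.
Take $C$ as in Lemma \ref{lem invariants}. By Deligne's global invariant
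cycle theorem and averaging over $\sigma$, the stalk of $\mathcal N$ at
a point of $C\cap F^\circ$ lies in the image of
$\HH^2(\calS_C,\Q)^\sigma$. This space has dimension $2$, and the class
of a fibre restricts to zero. Hence $\rk\mathcal N=1$.

For very general $l$, the torsion free group
$\Pic(\Delta_l)/\Z h\subset Q$ thus has rank zero, so it vanishes.
Theorem \ref{thm prym}(iii) gives $K_l=0$. The top row of the diagram in
its proof shows that $S_l$ has Picard number
$\rk\Hdg^4(X_l)-1=\rk\Hdg^4(X)+1$.
\end{proof}

\subsection{Special lines}
For $l\in F^\circ$, the invariant $2$-forms on $S_l$ are given by
$\HH^{2,0}(S_l)^\sigma=\HH^0(\Delta_l,\calO(1))$, which has dimension
$4$. The infinitesimal variation of Hodge structure is a linear map
$$
\mu:T_lF\otimes\HH^{2,0}(S_l)^\sigma\to\HH^{1,1}(S_l)^\sigma .
$$

\begin{lem}\label{lem green}
Let $l\in F^\circ$ be of the first type. There is a real class
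$\lambda\in\HH^{1,1}(S_l)^\sigma$ for which the pairing
$(v,\eta)\mapsto\lambda\cdot\mu(v\otimes\eta)$ between $T_lF$ and
$\HH^{2,0}(S_l)^\sigma$ is perfect.
\end{lem}

\begin{proof}
Choose coordinates $x_0,x_1,y_0,\dots,y_3$ such that $l=\{y=0\}$ and
$$
G\equiv y_0x_0^2+2y_1x_0x_1+y_2x_1^2\pmod{(y)^2}.
$$
Then $T_lF$ is the space of vector fields $v=\sum v_i(x)\partial_{y_i}$,
with $v_i$ linear, such that $v(G)$ vanishes on $l$. It has the basis
$$
e_0=-2x_1\partial_{y_0}+x_0\partial_{y_1},\quad
e_1=-x_1\partial_{y_1}+2x_0\partial_{y_2},\quad
e_2=x_0\partial_{y_3},\quad e_3=x_1\partial_{y_3}.
$$
The $y_j$ form a basis of $\HH^{2,0}(S_l)^\sigma$. So an element of the
source of $\mu$ is a vector field $u=\sum u_i\partial_{y_i}$ whose
coefficients are bilinear in $x$ and $y$.

\smallskip
\textit{Claim}: The kernel of $\mu$ is contained in the span of
\begin{equation}\label{eq kernel}
\begin{gathered}
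y_1e_0+y_2e_1+2y_3e_2,\qquad y_0e_0+y_1e_1-2y_3e_3,\\
y_0e_2+y_1e_3,\qquad y_1e_2+y_2e_3 .
\end{gathered}
\end{equation}

Put $\mathbf x=(x_0,x_1,1)^t$. A polynomial $P$ of degree at most $2$ in
$x$ can be written uniquely as $\mathbf x^t[P]\mathbf x$, with $[P]$ a
symmetric matrix over $\C[y]$. If $A=[G]$, then $\Delta_l=\{\det A=0\}$.
Moving $l$ in the direction $v$ amounts to replacing $G$ by
$G+\varepsilon v(G)$. This changes $\det A$ by
$\varepsilon\tr(A^{\mathrm{adj}}[v(G)])$.

Let $\Delta^\circ$ be the smooth locus of $\Delta_l$, over which $\pi$
is \'etale. Since $T_{\Delta^\circ}(1)=\Omega^1_{\Delta^\circ}$, the
twisted normal sequence reads
$$
0\to\Omega^1_{\Delta^\circ}\to T_{\PP^3}(1)|_{\Delta^\circ}
\to\calO_{\Delta^\circ}(6)\to0 .
$$
The map $\mu$ is cup product with the Kodaira--Spencer class. Hence the
restriction of $\mu(u)$ to $\pi^{-1}(\Delta^\circ)$ is, up to sign, the
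pull-back of the coboundary of $\tr(A^{\mathrm{adj}}[u(G)])$. Suppose
that $\mu(u)=0$. As $\pi^*$ is injective, this sextic lifts to a section
of $T_{\PP^3}(1)|_{\Delta^\circ}$. The section extends to the normal
surface $\Delta_l$. Since $\HH^1(\Delta_l,\calO(1))=0$, it is induced by
a vector field $a=\sum a_i(y)\partial_{y_i}$ with quadratic
coefficients. Using Euler's formula to absorb a multiple of $\det A$, we
get
$$
\tr\big(A^{\mathrm{adj}}[u(G)-a(G)]\big)=0 .
$$

The $2\times2$ minors of $A$ cut out the nodes of $\Delta_l$, so they
generate an ideal of height $3$ in $\C[y]$. J\'ozefiak's resolution of
such an ideal \cite[Theorem 3.1]{jozefiak} says that every symmetric
matrix $A'$ with $\tr(A^{\mathrm{adj}}A')=0$ has the form $W^tA+AW$,
with $W$ a matrix over $\C[y]$. Thus
$u(G)-a(G)=2(W\mathbf x)^tA\mathbf x$. Writing partial derivatives as
subscripts, the entries of $2A\mathbf x$ are $G_{x_0}$, $G_{x_1}$ and
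$$
2G-\textstyle\sum x_jG_{x_j}=\frac13\big(2\sum y_iG_{y_i}-\sum x_jG_{x_j}\big).
$$
The entries of $W\mathbf x$ have degree at most $1$ in $x$. Taking the
part of total degree $4$, we find quadrics $b_0,b_1\in(y)$ and a linear
form $b$ such that
$$
\sum_i(u_i-a_i-2by_i)\,G_{y_i}+\sum_j(bx_j-b_j)\,G_{x_j}=0 .
$$

As $X$ is smooth, the six partial derivatives form a regular sequence
of quadrics, so this relation is a Koszul relation. That is, there is a
constant skew-symmetric matrix $\Omega$, indexed by the six variables,
such that the coefficient of $G_z$ is $\sum_{z'}\Omega_{zz'}G_{z'}$. On
$l$ we have $G_{x_j}=0$ and $(G_{y_i})_i=(x_0^2,2x_0x_1,x_1^2,0)$. The
coefficients of the $G_{y_i}$ vanish on $l$. This gives
$\Omega_{y_iy_j}=0$ for $j\le2$, and then for all $j$ by skew-symmetry.
Write $b|_l=\beta_0x_0+\beta_1x_1$. Restricting the coefficients of the
$G_{x_j}$ to $l$ gives
$$
(\Omega_{x_0y_i})_i=(\beta_0,\tfrac12\beta_1,0,\gamma_0),\qquad
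(\Omega_{x_1y_i})_i=(0,\tfrac12\beta_0,\beta_1,\gamma_1)
$$
for some constants $\gamma_0,\gamma_1$. Finally, the bilinear part of
the coefficient of $G_{y_i}$ gives
$$
u_i=2(\beta_0x_0+\beta_1x_1)y_i-2\Omega_{x_0y_i}(x_0y_0+x_1y_1)
-2\Omega_{x_1y_i}(x_0y_1+x_1y_2).
$$
So $u$ is the combination of the elements \eqref{eq kernel} with
coefficients $\beta_0$, $-\beta_1$, $-2\gamma_0$, $-2\gamma_1$. The Claim
is proved.

\smallskip
Define a linear form $\phi$ on the source of $\mu$ by
$$
\phi(y_3e_0)=\phi(y_0e_1)=\phi(y_1e_2)=1,\qquad\phi(y_2e_3)=-1,
$$
and by $\phi=0$ on the other twelve products $y_je_i$. It is a perfect
pairing, and it kills the four elements \eqref{eq kernel}. So it factors
through $\mu$, and equals $\lambda\cdot\mu(-)$ for some
$\lambda\in\HH^{1,1}(S_l)^\sigma$. Perfectness is a Zariski open
condition on $\lambda$, so it also holds for some real class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm cubic}(ii)]
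Let $\mathbb B\subset F^\circ$ be an arbitrarily small ball around a
line $l_0$ of the first type. It suffices to find $l\in\mathbb B$ with
$\beta\in K_l$. Identify all the lattices $\HH^2(S_l)$, $l\in\mathbb B$,
with one lattice $\Gamma$. The involution $\sigma$ and the cylinder map
$\Psi:\Gamma\to\HH^4(X)$ are then independent of $l$.

The class $\beta$ is represented by $\frac12\alpha$ for some
$\alpha\in\HH^4(X,\Z)$. On $X_{l_0}$ we have $H^2\cdot h^2=3$ and
$Hh\cdot h^2=2$. So we can add an integral algebraic class to the
pull-back of $\alpha$ to make it orthogonal to $h^2$. By
\eqref{eq image psi}, there is then $x_0\in\Gamma$ such that $\beta$ is
represented by $\frac12\Psi(x)$, for every $x\in x_0+2\Gamma$.

Let $\eta_0,\dots,\eta_3$ be a holomorphic frame of
$\HH^{2,0}(S_l)^\sigma$ over $\mathbb B$. A class
$\lambda'\in\Gamma_\R^\sigma$ has type $(1,1)$ on $S_l$ if and only if
the four numbers $\lambda'\cdot\eta_j(l)$ vanish. Take $\lambda$ as in
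Lemma \ref{lem green} for $l_0$. At $(l_0,\lambda)$ these four functions
vanish, and their derivative with respect to $l$ is invertible. By the
implicit function theorem, every $\lambda'$ near $\lambda$ has type
$(1,1)$ at some point of $\mathbb B$. The same then holds on a nonempty
open cone in $\Gamma_\R^\sigma$.

The set $(1+\sigma)(x_0+2\Gamma)$ is a coset of a lattice of full rank
in $\Gamma_\R^\sigma$, so it meets this cone. We obtain
$x\in x_0+2\Gamma$ and $l\in\mathbb B$ such that $x+\sigma x$ is a Hodge
class on $S_l$. By Lemma \ref{lem phipsi}, $\Phi_l(\beta)$ is represented by
$$
\tfrac12(\sigma x-x)=\tfrac12(x+\sigma x)-x .
$$
This is the sum of a rational Hodge class and an integral class, so it
is zero in $\Br(S_l)$.
\end{proof}

\begin{rmk}
The proof of \cite[Theorem 4.7(v)]{shen} compares two lines through a
diagram whose rows omit the summand $K$ that appears in
\cite[Corollary 3.10]{shen}. This accounts for the discrepancy with
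Theorem \ref{thm cubic}(ii).
\end{rmk}

\section{Proof of Lemma \ref{key lemma}}

A point of $S_l$ is a pair $(\Pi,m)$, where $\Pi$ is a plane through $l$
and $m$ is a line in the residual conic. Since $X_l$ is smooth, $S_l$ is
smooth over the conics of rank $2$. So we consider a point with
$\Pi\cdot X=l+2m$. Choose coordinates $x_0,\dots,x_5$ such that
$$
m=\{x_2=\dots=x_5=0\},\qquad\Pi=\{x_3=x_4=x_5=0\},\qquad G|_\Pi=\lambda x_2^2,
$$
where the linear form $\lambda$ on $\Pi$ defines $l$. Put
$G_i=G_{x_i}|_\Pi$. The nearby planes through $l$ are $x_i=t_i\lambda$
for $i=3,4,5$, with residual conics
\begin{equation}\label{eq conic}
x_2^2+t_3G_3+t_4G_4+t_5G_5+O(t^2).
\end{equation}
Near $(\Pi,m)$, the scheme $S_l$ is defined in the variables
$a,b,t_3,t_4,t_5$ by the vanishing of \eqref{eq conic} on the line
$x_2=ax_0+bx_1$. These are three equations with linear part
$\sum t_iG_i|_m$. Hence $(\Pi,m)$ is a singular point exactly when $m$
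is of the second type.

In that case the $G_i|_m$ span a pencil without base points, and we may
assume that
$$
G_3|_m=0,\qquad G_4|_m=x_0^2,\qquad G_5|_m=x_1^2 .
$$
The planes tangent to $X$ along $m$ form the pencil of planes between
$m$ and $\PP^3_m=\{x_4=x_5=0\}$. We can write
\begin{equation}\label{eq surface}
G|_{\PP^3_m}=\lambda_0x_2^2+2\lambda_1x_2x_3+\lambda_2x_3^2+c(x_2,x_3),
\end{equation}
with $\lambda_i$ linear in $x_0,x_1$, with $c$ a cubic form, and with
$\lambda_0=\lambda|_m$.

Thus the critical set $E$ of $\calS\to F'$ is open in a $\PP^1$-bundle
over the locus of lines of the second type, and $\dim E\le3$. In
particular the general fibre is smooth. Let $\psi:E\to F'$ be the
projection. It suffices to prove the assertions of the lemma over a
general point $l$ of each three-dimensional component $D$ of $\psi(E)$.
Any point $(\Pi,m)\in\psi^{-1}(l)$ is then a general point of a
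three-dimensional component $E_0$ of $E$ which dominates $D$. The map
$E_0\to D$ is \'etale at this point, and $m$ is a general point of a
surface $\Sigma$ of lines of the second type.

\smallskip
\textit{Claim 1}: The form
$r_0^2\lambda_0+2r_0r_1\lambda_1+r_1^2\lambda_2$ is nonzero for every
$(r_0,r_1)\ne(0,0)$.

Otherwise some plane through $m$ either lies in $X$ or meets $X$ in
$3m$. If this holds for general $m\in\Sigma$, then the class of $m$ in
$\CH_1(X)_\Q$ is generically constant on $\Sigma$. Indeed, $m$ is either
a line in one of finitely many planes or has class $\frac13H^3$. So the
class $l=H^3-2m$ is generically constant on $D$. By the
Mumford--Bloch--Srinivas theorem \cite[Proposition 10.24]{voisin},
$\omega$ then vanishes on the smooth locus of $D$. This is impossible
for a threefold in a symplectic fourfold.

\smallskip
\textit{Claim 2}: The point $(\Pi,m)$ is an ordinary double point of $S_l$.

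For a quadratic form $P$ in $x_0,x_1$, let $\{P\}$ be its coefficient of
$x_0x_1$. Two of the three equations of $S_l$ express $t_4$ and $t_5$ as
functions of $a,b,t_3$ of order at least $2$. By \eqref{eq surface}, the
quadratic part of the remaining equation is
$$
\{(ax_0+bx_1+t_3\lambda_1)^2\}+t_3^2\,\{\lambda_0\lambda_2-\lambda_1^2\}.
$$
So we must show that $\{\lambda_0\lambda_2-\lambda_1^2\}\ne0$.

A tangent vector to $F$ at $m$ is a deformation $x_2=\varepsilon v_2$,
$x_3=\varepsilon v_3$, $x_4=x_5=0$, with $v_2,v_3$ linear in $x_0,x_1$.
On the deformed line,
$$
G_{x_2}=2\varepsilon(\lambda_0v_2+\lambda_1v_3),\qquad
G_{x_3}=2\varepsilon(\lambda_1v_2+\lambda_2v_3),
$$
while $G_{x_4}\equiv x_0^2$ and $G_{x_5}\equiv x_1^2$ modulo
$\varepsilon$. Hence a vector tangent to $\Sigma$ satisfies
$$
\{\lambda_0v_2+\lambda_1v_3\}=\{\lambda_1v_2+\lambda_2v_3\}=0 .
$$
The pairing $\{vv'\}$ on linear forms is perfect, so these two
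conditions are independent by Claim 1. They therefore define
$T_m\Sigma$ exactly.

Suppose that $\{\lambda_0\lambda_2-\lambda_1^2\}=0$. Then
$(v_2,v_3)=(-\lambda_1,\lambda_0)$ is tangent to $\Sigma$. Call
$m_\varepsilon$ the corresponding first order deformation of $m$. The
plane $\Pi_\varepsilon=\{x_3=\varepsilon\lambda,\ x_4=x_5=0\}$ contains
$l$ and $m_\varepsilon$. Modulo $\varepsilon^2$, its residual conic is a
unit times $(x_2+\varepsilon\lambda_1)^2$. So $\Pi_\varepsilon$ is
tangent to $X$ along $m_\varepsilon$, with residual line $l$. Now the
tangent planes along the lines of $\Sigma$ are defined by the kernel of
a bundle map $V/m\to\Sym^2m^*$ of constant rank on $\Sigma$, and this
kernel commutes with base change. Hence
$(\Pi_\varepsilon,m_\varepsilon)$ is a nonzero tangent vector to $E_0$
killed by $d\psi$, a contradiction.

\smallskip
\textit{Claim 3}: The total space $\calS$ is smooth at $(\Pi,m)$.

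The scheme $\calS$ parametrizes planes $\Pi$ with an ordered
factorization $G|_\Pi=\ell_1\ell_2\ell_3$ into linear forms, up to
rescaling the factors. At our point, the image of the differential of
this equation consists of the cubic forms on $\Pi$ in the ideal
$$
I=(x_2^2,\ x_2\lambda,\ G_3,\ G_4,\ G_5).
$$
We check that it contains all cubic forms. The ideal $I$ contains
$x_2^2$, $x_2x_0^2$, $x_2x_1^2$ and $x_2\lambda_0$, and $\lambda_0\ne0$
by Claim 1. So it contains every cubic divisible by $x_2$. Modulo $x_2$
it contains $x_0^2$ and $x_1^2$, hence all binary cubics.

\smallskip
\textit{Claim 4}: The set $\psi^{-1}(l)$ is a single point.

Let $R_m\subset D$ be the image of the fibre of $E_0\to\Sigma$ over $m$.
The form $\psi^*\omega$ extends to a $\PP^1$-bundle over a resolution of
$\Sigma$, so it is pulled back from the base. Near $l$, the curve $R_m$
is therefore an integral curve of the line field $\ker(\omega|_D)$. Such
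a curve through $l$ is unique, so the closure of $R_m$ depends only on $l$.

The lines of $R_m$ sweep out a dense subset of the cubic surface
\eqref{eq surface}, which is singular along $m$. This surface is
irreducible. Indeed, its equation has degree $1$ in $x_0,x_1$, so a
factorization would give a linear factor in $x_2,x_3$ alone, contrary to
Claim 1. An irreducible cubic surface is singular along at most one
line. So $l$ determines $m$. Since $\lambda_0\ne0$, we have $l\ne m$,
and $\Pi$ is the span of $l$ and $m$.

\smallskip
Claims 2, 3 and 4 hold over a dense open subset of each $D$. Remove from
$F'$ the closures of the complements of these subsets and the smaller
components of $\psi(E)$, and let $Z$ be the complement in $F$ of what
remains. This proves Lemma \ref{key lemma}.\qed

\end{document}
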